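\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}

\title{Church's Synthesis and Uniformization\\ over the Countable Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a specification in Monadic Second-Order Logic ($\MSO$) over $\omega$-words
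can be met by a stream function, then it can be met by a finite-state one.
This fails for words of length $\omega^\omega$, and it was left open by
Rabinovich and Shomrat whether one can decide for which specifications it fails.
We show that on every countable ordinal, both Church's synthesis problem and the
uniformization problem for $\MSO$ are decidable, and that finite-state solutions
can be computed when they exist.
The proof introduces two finite refutation calculi, which are shown to be sound
and complete thanks to the structure of finite ordinal monoids.
\end{abstract}

\section{Introduction}

Let $\alpha$ be an ordinal. A function $f:\Sigma^\alpha\to\Gamma^\alpha$ is
\emph{synchronous} when each output letter is determined by the input letters
received so far:
\[
w(\xi)=w'(\xi)\ \text{ for all }\xi\le\beta
\qquad\Longrightarrow\qquad f(w)(\beta)=f(w')(\beta).
\]
It is \emph{finite-state} when its output at $\beta$ only depends on $w(\beta)$
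and on the values, in a fixed finite algebra, of the parts of $w$ before and
after $\beta$. This is the same as being definable in \emph{Monadic Second-Order
Logic} ($\MSO$). For $\alpha=\omega$, the functions with both properties are those
computed by Mealy machines. Consider a statement
\[
\forall X\in\Sigma^\alpha\ \exists Y\in\Gamma^\alpha\ \varphi(X;Y)
\]
with $\varphi$ in $\MSO$. \emph{Church's synthesis problem}~\cite{Chu57} asks for
a finite-state synchronous witness for $Y$. The \emph{uniformization problem} asks
for a finite-state witness which may consult the whole input, and which has to be
correct on those inputs for which a correct output exists.

For $\alpha=\omega$, both problems have classical solutions.
Every specification has a finite-state uniformizer~\cite{Sie75}.
By the B\"uchi--Landweber Theorem~\cite{BL69}, one can decide whether a synchronous
witness exists, and it can then be chosen finite-state.
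Pradic and Riba~\cite{PR19} gave a proof-theoretic account of the latter problem,
with an intuitionistic variant of $\MSO$ whose proofs yield Mealy machines for all
solvable instances.

$\MSO$ remains decidable on every countable ordinal~\cite{Buc73}, and the classical
results extend to all $\alpha<\omega^\omega$~\cite{LS98,Rab09}.
They break down at $\omega^\omega$, where no formula defines a cofinal set of order
type $\omega$~\cite{LS98,RS08a}. From there on, the existence of a finite-state
witness no longer follows from the existence of a witness, and it becomes a decision
problem of its own. Partial answers are known. Rabinovich~\cite{Rab09} showed that
the existence of an \emph{arbitrary} synchronous witness is decidable.
Rabinovich and Shomrat decided the existence of a finite-state witness when there is
no input~\cite{RS08a}, and they decided uniformization when the input is a set whose
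order type has a fixed bound below $\omega^\omega$~\cite{RS10}.
The two general problems were left open, already for $\alpha=\omega^\omega$
(see~\cite{RS08b,Rab09}).

In this work we solve both problems, for all countable ordinals
(Thm.~\ref{thm:main}). We also decide whether a single finite-state function
uniformizes a given specification on all countable ordinals at once.
As in~\cite{PR19}, we characterize solvability by a deduction system, but our
derivations describe obstructions rather than programs.
For each problem we give a calculus with finitely many possible judgments.
A derivation of a bad judgment yields a counterexample to every finite-state
function. When no bad judgment is derivable, a finite-state solution is extracted
from the set of derivable ones.

Several ingredients come from earlier work. Saturation of a powerset algebra was
used for first-order separation by Henckell~\cite{Hen88}, by Place and
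Zeitoun~\cite{PZ16} and, on ordinals, by Colcombet, van Gool and
Morvan~\cite{CGM22}. From the last two papers we borrow an induction on whether a
letter shrinks a semigroup, which goes back to Wilke~\cite{Wil99}.
Our rule $(\sharp)$ is an analogue of stabilization in limitedness
problems~\cite{Sim94}. The main new points are the form of that rule, and an
induction in which limit positions may carry arbitrary letters.
The synchronous case is the easier one. We reduce it to safety games of unbounded
length. Finite-memory determinacy for such games on graphs is due to Cristau and
Horn~\cite{CH08}, and we give a direct algebraic proof of the version we need.

We start in \S\ref{sec:prelim} with background on transfinite words.
The two calculi and the main result are presented in \S\ref{sec:calculi}.
For uniformization, soundness is proved in \S\ref{sec:hard} and completeness in
\S\ref{sec:extract}. Synchronous functions are treated in \S\ref{sec:sync}.
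Appendix~\ref{sec:app} contains some routine computations in ordinal monoids.

\section{Church's Synthesis and $\MSO$ on Transfinite Words}\label{sec:prelim}

\subsection{Notations}
All ordinals are countable, and alphabets are finite and non-empty.
A \emph{word} of length $\alpha$ over $\Sigma$ is a map $\alpha\to\Sigma$.
We write $\Sigma^\ord$ for the set of all words, including the empty one.
The parts of $w$ strictly before and after position $\beta$ are $w_{<\beta}$ and
$w_{>\beta}$. Position $0$ and the successor positions are called \emph{non-limit}.

Every ordinal is uniquely of the form $\omega^\omega\gamma+\delta$ with
$\delta<\omega^\omega$. It is \emph{short} if $\gamma=0$ and \emph{long} otherwise.
As an input to an algorithm, it is given by the Cantor normal form of $\delta$ and
by whether it is long. ``Definable'' always means $\MSO$-definable without
parameters. Each short ordinal is definable among the ordinals, and for each
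$k<\omega$ the set of multiples of $\omega^k$ is definable.

\subsection{$\MSO$ and Ordinal Monoids}
An \emph{ordinal monoid} is a set $M$ with a product $M^\ord\to M$ which is the
identity on one-letter words and is associative, in the sense that it is unchanged
when consecutive intervals are replaced by their products.
We write $1$ for the empty product and $x^\beta$ for the product of $\beta$ copies
of $x$. Thus $x\,x^\omega=x^\omega=(x^n)^\omega$ for $n\ge1$, and
$(xy)^\omega=x(yx)^\omega$.
If $M$ is finite, Ramsey's Theorem lets us group any $\omega$-sequence into finite
blocks with products $s,e,e,\dots$, where $ee=e$ and $se=s$.
A finite ordinal monoid is determined by its binary product and its
$\omega$-power.

\begin{thm}[\cite{Buc73,She75,Bed01}]\label{thm:buchi}
A language $L\subseteq\Sigma^\ord$ is definable if and only if $L=h^{-1}(F)$ for
some morphism $h$ into a finite ordinal monoid. Both translations are effective,
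and the $\MSO$-theory of each countable ordinal is decidable.
\end{thm}

We use Green's preorders: $x\le_\RR y$ if $x\in yM$, $x\le_\LL y$ if $x\in My$, and
$x\le_\JJ y$ if $x\in MyM$. Recall that in a finite monoid, two $\JJ$-equivalent
elements which are comparable for $\le_\RR$ are $\RR$-equivalent, and likewise for
$\LL$. We call $z$ \emph{stable} if $z^\omega=z$. A stable element is idempotent.
The following facts are proved in App.~\ref{sec:app}.

\begin{lem}\label{lem:alg}
In a finite ordinal monoid:
\begin{enumerate}
\item\label{alg:R} $\RR$-equivalent idempotents have the same $\omega$-power.
\item\label{alg:pow} For every $x$, the element $x^{\omega^k}$ is stable for all
large enough $k<\omega$.
\item\label{alg:H} If $e$ is stable and $ece$ is $\RR$-equivalent to $e$, then
$ece=e$.
\item\label{alg:band} If $z$ is stable, and $zu_i=z$ and $u_iz=u_i$ for all
$i<\beta$, then $z\prod_{i<\beta}u_i=z$.
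\item\label{alg:lim} If $e$ is an idempotent $\JJ$-equivalent to $m$ and $me=m$,
then $me^\omega=(e')^\omega$ for some idempotent $e'$ which is $\RR$-equivalent
to $m$.
\end{enumerate}
\end{lem}

By (\ref{alg:pow}) and (\ref{alg:band}), for large $k$ the element
$x^{\omega^k\gamma}$ does not depend on $\gamma\ge1$.
With Thm.~\ref{thm:buchi}, this gives the following well-known consequence.

\begin{cor}\label{cor:transfer}
If an $\MSO$-sentence holds in a long ordinal $\omega^\omega\gamma+\delta$, then
there is $k<\omega$ such that it holds in $\omega^k\gamma'+\delta$ for all
$\gamma'\ge1$.
\end{cor}

\subsection{Church's Synthesis and Uniformization}

\begin{defi}[Finite-State Function]
A length-preserving $f:\Sigma^\ord\to\Gamma^\ord$ is \emph{finite-state} if there
are a morphism $\eta$ from $\Sigma^\ord$ to a finite ordinal monoid $N$ and a map
$\out:N\times\Sigma\times N\to\Gamma$ such that
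\[
f(w)(\beta)=\out\big(\eta(w_{<\beta}),\,w(\beta),\,\eta(w_{>\beta})\big).
\]
\end{defi}

Theorem~\ref{thm:buchi}, applied to words with one marked position, shows that the
finite-state functions are effectively the definable ones.

A \emph{specification} is a definable language $L\subseteq(\Sigma\times\Gamma)^\ord$.
We fix one, together with a morphism $h$ onto a finite ordinal monoid $M$ and a set
$F\subseteq M$ such that $L=h^{-1}(F)$. We may assume that only the empty word is
mapped to $1$. The \emph{outcome} of an input $w$ and an output $v$ of the same
length is $h(w,v)$.

\begin{defi}[Realizers and Uniformizers]
A function $f$ is a \emph{synchronous realizer} of $L$ on $\alpha$ if it is
synchronous on $\Sigma^\alpha$ and $(w,f(w))\in L$ for all $w\in\Sigma^\alpha$.
It is a \emph{uniformizer} of $L$ on $\alpha$ if $(w,f(w))\in L$ whenever
$w\in\Sigma^\alpha$ and $(w,v)\in L$ for some $v$.
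\end{defi}

\begin{thm}[Short Ordinals]\label{thm:short}
Let $\alpha<\omega^\omega$.
\begin{enumerate}
\item\label{short:unif} \textup{(\cite{Sie75,LS98,RS10})} Every specification has a
finite-state uniformizer on $\alpha$, and one can be computed.
\item\label{short:sync} \textup{(\cite{BL69,Rab09})} It is decidable whether a
specification has a synchronous realizer on $\alpha$. If it has one, then a
finite-state one exists and can be computed.
\end{enumerate}
\end{thm}

\begin{exa}\label{ex:cofinal}
Let $\Sigma=\Gamma=\{0,1\}$, and identify words with sets.
The specification ``$Y$ is cofinal and has order type $\omega$'' has a synchronous
realizer on $\omega^\omega$, which outputs $\{\omega^n : n<\omega\}$.
It has no finite-state uniformizer there.
The weaker specification ``$Y$ is cofinal and has order type $\omega$, or
$Y(0)=X(1)$'' has both a synchronous realizer and a finite-state uniformizer.
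It still has no finite-state synchronous realizer, since such a function would fail
the second disjunct on some definable input.
\end{exa}

\section{Two Refutation Calculi}\label{sec:calculi}

\subsection{A Calculus for Uniformization}
A \emph{pair} $x=(V_x,U_x)$ consists of two subsets of $M$.
It is meant to describe inputs on which the possible outcomes form the set $V_x$,
while a finite-state function can only obtain outcomes in $U_x$.
With setwise products in each component, pairs form a finite ordinal monoid.
We write $x\le y$ if $V_x=V_y$ and $U_x\subseteq U_y$.
A pair is \emph{bad} if $V_x$ meets $F$ and $U_x$ does not.

For an input $w$, let $V(w)$ be the set of all outcomes $h(w,v)$.
The \emph{exact pair} of $w$ is $(V(w),V(w))$, and this defines a morphism.
Let $E(\beta)$ be the set of exact pairs of the inputs of length $\beta$, and let
$E_k=E(\omega^k)$.

\begin{defi}[Stabilization]\label{def:sharp}
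Let $g$ be a stable pair and let $b_1,\dots,b_n$ be pairs, with $n\ge0$. Put
\begin{align*}
Z(g;b_1,\dots,b_n)&=\{z\in U_g : z^\omega=z\text{ and }z\in z\,U_{b_i}\,z
 \text{ for all }i\le n\},\\
g[b_1,\dots,b_n]&=\big(V_g,\ U_g\cdot Z(g;b_1,\dots,b_n)\big).
\end{align*}
The sequence $b_1,\dots,b_n$ is \emph{admissible for $g$} if its members are
distinct and, for all $i\le n$,
\[
b_i\,g=b_i\qquad\text{and}\qquad g[b_1,\dots,b_{i-1}]\cdot b_i\le g .
\]
\end{defi}

The idea is that a finite-state function cannot tell limits of high rank from each
other. On a long repetition of $g$, it has to settle on one stable outcome $z$.
If moreover an input of kind $b_i$ may follow limits of all high ranks, then the
function must be able to return to $z$ after it.
Admissibility ensures that inserting such inputs does not create new outcomes.

\begin{defi}[The Set $\Sat(E)$]
Given a set $E$ of pairs, $\Sat(E)$ is the set of pairs derivable with the rules
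\[
\dfrac{}{\vdash x}\ (x\in E)\qquad\quad
\dfrac{\vdash x\quad\vdash y}{\vdash xy}\qquad\quad
\dfrac{\vdash x}{\vdash x^\omega}\qquad\quad
\dfrac{\vdash g\quad\vdash b_1\ \cdots\ \vdash b_n}{\vdash g[b_1,\dots,b_n]}\ (\sharp)
\]
where in $(\sharp)$ the pair $g$ is stable and $b_1,\dots,b_n$ is admissible for $g$.
\end{defi}

\begin{exa}
Take the first specification of Ex.~\ref{ex:cofinal}.
From any pair in $E_k$, finitely many $\omega$-powers give a stable exact pair $g$,
and $V_g$ meets $F$. Apply $(\sharp)$ with $n=0$.
Every outcome in the second component of the result has the form
$sz=sz^{\omega^2}$. So it is the outcome of a word in which $Y$ is either bounded
or of order type at least $\omega^2$. The derived pair is therefore bad.
\end{exa}

\subsection{A Calculus for Synchronous Functions}
Let $\GG_k$ be the set of all $G\subseteq M$ such that some synchronous function on
$\Sigma^{\omega^k}$ has all its outcomes in $G$.
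For $A\subseteq M$ and $m\in M$, let $m^{-1}A=\{x : mx\in A\}$.
The judgment $\GG_k\vdash A$ below is meant to say that an opponent, who supplies the
input in rounds of length $\omega^k$ and chooses when to stop, can force an outcome
in $A$.

\begin{defi}[The Judgments $\GG\vdash A$]
Given a family $\GG$ of subsets of $M$, the judgments $\GG\vdash A$ are generated by
three rules.
\begin{enumerate}
\item[(S1)] If $1\in A$ or $M\setminus A\notin\GG$, then $\GG\vdash A$.
\item[(S2)] If $\GG\vdash A'$, and $\GG\vdash m^{-1}A$ for all $m\in A'$, then
$\GG\vdash A$.
\item[(S3)] Let $X,J\subseteq M$ be such that $m\prod_{i<\omega}x_i\in A$ whenever
$m\in X$, every $x_i$ is in $J$, and every $mx_0\cdots x_i$ is in $X$.
If $\GG\vdash m^{-1}A\cup(J\cap m^{-1}X)$ for all $m\in X$, then
$\GG\vdash m^{-1}A$ for all $m\in X$.
\end{enumerate}
\end{defi}

For a short ordinal $\delta$, let $F_\delta$ be the set of $m\in M$ such that some
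synchronous function on $\Sigma^\delta$ has all its outcomes in $m^{-1}F$.
Let $A_\delta=M\setminus(F_\delta\cup\{1\})$.

\subsection{The Main Result}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\alpha=\omega^\omega\gamma+\delta$ be a long ordinal.
\begin{enumerate}
\item\label{main:unif}
$L$ has a finite-state uniformizer on $\alpha$ if and only if, for some $k<\omega$,
no product $xy$ with $x\in\Sat(E_k)$ and $y\in E(\delta)$ is bad.
One finite-state function uniformizes $L$ on all countable ordinals if and only if
$\Sat(E_0)$ contains no bad pair.
\item\label{main:sync}
$L$ has a finite-state synchronous realizer on $\alpha$ if and only if, for some
$k<\omega$, the judgment $\GG_k\vdash A_\delta$ is not derivable.
\item\label{main:dec}
These conditions are decidable from $L$ and $\delta$, and the functions can be
computed when they exist.
\end{enumerate}
\end{thm}

Together with Thm.~\ref{thm:short}, this settles both problems on every countable
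ordinal. Part~(\ref{main:unif}) is proved in \S\ref{sec:hard} and
\S\ref{sec:extract}, and part~(\ref{main:sync}) in \S\ref{sec:sync}.
We first check that they imply part~(\ref{main:dec}).

\begin{proof}[Proof of Thm.~\ref{thm:main}.(\ref{main:dec})]
The sets $E_k$, $E(\delta)$, $\GG_k$ and $F_\delta$ are computable by
Theorems~\ref{thm:buchi} and~\ref{thm:short}.
Both calculi have finitely many judgments and decidable side conditions, that of
(S3) being an $\MSO$-statement about $\omega$-words.
So the conditions are decidable for each fixed $k$, and they depend on $k$ only
through $E_k$ and $\GG_k$.

The set $E_{k+1}$ consists of the products of $\omega$-sequences over $E_k$, so it is
determined by $E_k$. Likewise, $\GG_{k+1}$ is determined by $\GG_k$.
Indeed, $G\in\GG_{k+1}$ if and only if the first player wins the following game of
length $\omega$: she chooses $G_i\in\GG_k$, her opponent chooses $m_i\in G_i$, and
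she wins if $\prod_im_i\in G$.
From a winning strategy, we obtain a synchronous function by using on the $i$-th
interval of length $\omega^k$ a function which witnesses $G_i\in\GG_k$.
Conversely, given a synchronous function on $\omega^{k+1}$ with all outcomes in $G$,
she maintains an input of length $\omega^k\cdot i$. She plays the set of outcomes
which the function can produce on the next interval, and then extends the input so
as to produce $m_i$.

It therefore suffices to test $k=0,1,\dots$ until $E_k$ (respectively $\GG_k$)
repeats. When a solution exists, one is found by enumerating formulae, since
correctness and synchronicity of a definable function are expressed by
$\MSO$-sentences.
\end{proof}

\begin{rem}
The theorem also decides whether the player who moves first at each position has a
finite-state winning strategy. Exchange inputs and outputs, and let the specification
read the input with a delay of one position. If there is a last position, quantify
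universally over the input letter which is then never received.
\end{rem}

\section{From Derivations to Hard Words}\label{sec:hard}

This section proves the ``only if'' directions of
Thm.~\ref{thm:main}.(\ref{main:unif}).
Fix $k<\omega$ and a finite-state function $f$, given by
$\eta:\Sigma^\ord\to N$ and $\out$.

\subsection{Hard Words}
For an input $w$ and $p,q\in N$, let $o_w(p,q)$ be the outcome which $f$ produces on
$w$ when $w$ is placed between words of values $p$ and $q$.
That is, $o_w(p,q)=h(w,v)$ with
$v(\beta)=\out(p\,\eta(w_{<\beta}),\,w(\beta),\,\eta(w_{>\beta})\,q)$.
For a concatenation $w=\prod_iw_i$ we have
\begin{equation}\label{eq:concat}
o_w(p,q)=\prod_i o_{w_i}\Big(p\,\eta\big(\textstyle\prod_{j<i}w_j\big),\
\eta\big(\prod_{j>i}w_j\big)\,q\Big).
\end{equation}
The map $w\mapsto(\eta(w),o_w)$ is definable and has a finite range.
So there is a morphism $\mu$ from $\Sigma^\ord$ to a finite ordinal monoid such that
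$\mu(w)$ determines $\eta(w)$ and $o_w$.

\begin{defi}[Hard Word]
Given a pair $x$, an input $w$ is \emph{$x$-hard} if its length is a non-zero
multiple of $\omega^k$, $V(w)=V_x$, and $o_w(p,q)\in U_x$ for all $p,q\in N$.
\end{defi}

By (\ref{eq:concat}), a non-empty concatenation of $x_i$-hard words is
$(\prod_ix_i)$-hard. An $x$-hard word is also $y$-hard whenever $x\le y$.

\begin{lem}\label{lem:stableword}
Let $g$ be stable. For $i\le n$, let $b_i$ satisfy $b_ig=b_i$ and let $c_i$ be a
$b_i$-hard word. Suppose that $w$ is $g$-hard, that $\mu(w)$ is stable, and that
$\mu(wc_iw)=\mu(w)$ for all $i\le n$. Then $w$ is $g[b_1,\dots,b_n]$-hard.
\end{lem}

\begin{proof}
Let $e=\eta(w)$, so that $e$ is stable and $e\,\eta(c_i)\,e=e$.
Since $o_w=o_{w^\omega}$, equation~(\ref{eq:concat}) gives
\[
o_w(p',q')=o_w(p',eq')\cdot o_w(p'e,eq')^\omega\qquad\text{for all }p',q'\in N.
\]
Fix $p,q\in N$ and let $z=o_w(pe,eq)\in U_g$.
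Taking $(p',q')=(pe,eq)$, we get $z=zz^\omega=z^\omega$. Hence
\begin{equation}\label{eq:tail}
o_w(p',q')=o_w(p',eq')\cdot z\qquad\text{whenever }p'e=pe\text{ and }eq'=eq.
\end{equation}
In particular $o_w(p,q)\in U_g\,z$.
It remains to show that $z\in zU_{b_i}z$. Write $c=\eta(c_i)$.
From $o_w=o_{wc_iw}$ we get
\[
z=o_w(pe,\,ceq)\cdot o_{c_i}(pe,\,eq)\cdot o_w(pec,\,eq).
\]
Since $ece=e$, equation~(\ref{eq:tail}) applies to the two outer factors.
The first one is $zz=z$, and the third one lies in $U_g\,z$.
The middle factor lies in $U_{b_i}$.
Thus $z\in z\,U_{b_i}U_g\,z=z\,U_{b_i}\,z$.
\end{proof}

\subsection{Soundness}

\begin{prop}[Soundness]\label{prop:sound}
For every $x\in\Sat(E_k)$ there is an $x$-hard word.
\end{prop}

\begin{proof}
We use induction on derivations. A word of length $\omega^k$ is hard for its exact
pair, and the rules for product and $\omega$-power follow from~(\ref{eq:concat}).
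Consider an instance of $(\sharp)$, and choose a $b_i$-hard word $c_i$ for each $i$.
We prove the following by induction on $i\le n$.
\begin{quote}
$(H_i)$ Every $g$-hard word $v$ is a prefix of a $g$-hard word $w$ such that $\mu(w)$
is stable and $\mu(wc_jw)=\mu(w)$ for all $1\le j\le i$.
\end{quote}
A $g$-hard word exists by the induction on derivations, so $(H_n)$ and
Lem.~\ref{lem:stableword} conclude the proof.

For $(H_0)$, take $w=v^{\omega^r}$ with $r$ large. This word is $g$-hard because $g$
is stable, and Lem.~\ref{lem:alg}.(\ref{alg:pow}) applies to $\mu(v)$.

Assume $(H_i)$ with $i<n$. Let $v_0=v$. Given a $g$-hard word $v_r$, extend it to
$w_r$ by $(H_i)$, and put
\[
v_{r+1}=w_r\,c_{i+1}\,w_r .
\]
By Lem.~\ref{lem:stableword}, $w_r$ is $g[b_1,\dots,b_i]$-hard.
So $v_{r+1}$ is hard for $g[b_1,\dots,b_i]\,b_{i+1}\,g$, and this pair is $\le g$ by
admissibility. The construction can therefore continue.
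Each word in the sequence $v_0,w_0,v_1,w_1,\dots$ is a prefix of the next one.
Their $\mu$-values decrease for $\le_\RR$, so $\mu(v_{r+1})$ is $\RR$-equivalent to
$\mu(w_r)$ for some $r$.
By Lem.~\ref{lem:alg}.(\ref{alg:H}), $\mu(w_rc_{i+1}w_r)=\mu(w_r)$.
The word $w_r$ thus witnesses $(H_{i+1})$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}.(\ref{main:unif}), ``only if'']
Let $f$ be a finite-state uniformizer on $\omega^\omega\gamma+\delta$.
Being a uniformizer is expressed by an $\MSO$-sentence about the ordinal.
By Cor.~\ref{cor:transfer}, there is $k$ such that $f$ is a uniformizer on
$\omega^k\gamma'+\delta$ for all $\gamma'\ge1$.
Let $x\in\Sat(E_k)$ and $y\in E(\delta)$.
Take an $x$-hard word $w$ and a word $w'$ of length $\delta$ with exact pair $y$.
Then $V(ww')=V_{xy}$, and by~(\ref{eq:concat}) the outcome of $f$ on $ww'$ lies in
$U_{xy}$. Since $f$ is correct on $ww'$, the pair $xy$ is not bad.
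For a uniformizer on all ordinals, argue in the same way with $k=0$ and $w'$ empty.
\end{proof}

\section{Extraction of Finite-State Uniformizers}\label{sec:extract}

We now prove completeness. The plan is to assign to each input, in a definable way,
a derivable pair whose second component consists of outcomes that can be definably
obtained on that input.

\subsection{Evaluations}
We work with words $\bar x=(x_i)_{i<\beta}$ whose letters are pairs.
A \emph{choice} for $\bar x$ is a word $(m_i)_{i<\beta}$ with $m_i\in U_{x_i}$ for
all $i$.

\begin{defi}[Evaluation]
An \emph{evaluation} of a definable class of words of pairs is a definable map $\val$
from that class to pairs, together with a finite-state function $s_m$ for each
$m\in M$, such that for every $\bar x$ in the class:
\begin{enumerate}
\item $V_{\val(\bar x)}=\prod_iV_{x_i}$, and
\item if $m\in U_{\val(\bar x)}$, then $s_m(\bar x)$ is a choice for $\bar x$ with
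product $m$.
\end{enumerate}
It is an evaluation \emph{in $S$} if all values of $\val$ lie in $S$.
\end{defi}

\begin{lem}\label{lem:eval}
\hfill
\begin{enumerate}
\item\label{eval:omega} The product is an evaluation of the words of length at most
$\omega$.
\item\label{eval:comp} Suppose that the words of a definable class are definably cut
into intervals, that the intervals are evaluated, and that the resulting words of
values are evaluated. Then the composite is an evaluation of the class.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{eval:omega}) On finite words, take the lexicographically least choice with
product $m$. On $\omega$-words, use Thm.~\ref{thm:short}.(\ref{short:unif}).

(\ref{eval:comp}) Represent each interval by its first position.
By relativization, the word of values is definable in the original word.
The outer function $s_m$ selects for each interval an element $m_j$ in the second
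component of its value, with $\prod_jm_j=m$.
We then apply the inner function $s_{m_j}$ to that interval, and conclude by
associativity.
\end{proof}

We use Lem.~\ref{lem:eval} freely, and give the value $1$ to empty words.

\subsection{Induction on Right Ideals}
Fix a set $E$ of pairs, and let $Q=\Sat(E)\cup\{1\}$.
For $A\subseteq Q$, an \emph{$A$-word} is a word over $Q$ which has a last position
and whose non-limit positions carry letters from $A$.
Nothing is required of the letters at limit positions, and this freedom is what makes
the induction work.

\begin{prop}\label{prop:eval}
If $S\subseteq\Sat(E)$ and $SQ\subseteq S$, then the $S$-words have an evaluation
in $S$.
\end{prop}

The proof is by induction on $|S|$ and occupies the rest of this subsection.
Fix $S$, assume the proposition for all smaller right ideals, and split $S$ into
\[
P=\{a\in S: aS=S\}\qquad\text{and}\qquad D=S\setminus P .
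\]
The set $P$ is closed under products. Also $SD\subseteq D$, since $|yaS|\le|aS|$.
We first treat the letters of $D$.

\begin{lem}\label{lem:D}
For every $A\subseteq D$, the $A$-words have an evaluation in $S$.
\end{lem}

\begin{proof}
We use induction on $|A|$. There are no $\emptyset$-words, so let $a\in A$ and
$A'=A\setminus\{a\}$. In an $A$-word, \emph{mark} the non-limit positions which
carry $a$. Cut the word just before each marked position and just before each limit
of marked positions.

A non-empty piece ends either at the last position or just before a successor
position, so it has a last position.
The initial piece, before any mark, is empty or an $A'$-word.
Every other piece consists of one letter followed by an empty word or an $A'$-word.
So all pieces can be evaluated. Let $\bar y$ be the word of values of the pieces other
than the initial one. It is empty or has a last position.
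Its non-limit positions correspond to pieces which start at a marked position, so
they carry letters in $\{a\}\cup aS$.

The product of two such letters lies in $aS$.
Multiply the non-limit letters of $\bar y$ two by two, starting at position $0$ and
starting afresh after each limit position. At most one letter is left over, at the
very end. The rest becomes an $aS$-word or the empty word.
Since $aS$ is a right ideal strictly contained in $S$, this word can be evaluated in
$aS$. Finally, multiply the value of the initial piece, the value just obtained and
the leftover letter, omitting those which are absent. The result lies in $S$.
\end{proof}

The next lemma treats the letters of $P$. It is the only place where $(\sharp)$ is
used.

\begin{lem}\label{lem:P}
Suppose that $P\ne\emptyset$. There is $\lambda\in S$ with the following property.
Let $B=\{t\in Q:\lambda t\in P\}$, and consider the non-empty words without a last
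position whose non-limit letters are in $P$ and whose limit letters are in $B$.
These words have an evaluation with constant value $\lambda$.
\end{lem}

\begin{proof}
Left multiplication by an idempotent of $P$ is an idempotent permutation of $S$, hence
the identity. So the idempotents of $P$ are $\RR$-equivalent, and by
Lem.~\ref{lem:alg}.(\ref{alg:R}) they have a common $\omega$-power $\ell\in S$.
For $y\in P$ we get $y^\omega=\ell$, and therefore
\begin{equation}\label{eq:ell}
y\,\ell=\ell\qquad\text{for all }y\in P .
\end{equation}
By Ramsey's Theorem, every $\omega$-word over $P$ has product $\ell$.

If $\ell t\notin P$ for all $t\in Q$, take $\lambda=\ell$.
Then $B$ is empty, so the words in question have length $\omega$, and
Lem.~\ref{lem:eval}.(\ref{eval:omega}) applies.

Otherwise, choose $t_0\in Q$ with $\ell t_0\in P$, and let $g=t_0\ell\in\Sat(E)$. Then
\[
\ell g=(\ell t_0)\ell=\ell\qquad\text{and}\qquad
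g^\omega=t_0(\ell t_0)^\omega=t_0\ell=g .
\]
Let $b_1,\dots,b_n$ be a sequence in $\Sat(E)$ which is admissible for $g$ and cannot
be extended to a longer such sequence.
Write $Z=Z(g;b_1,\dots,b_n)$ and $g^\sharp=g[b_1,\dots,b_n]$.
Then $g^\sharp\in\Sat(E)$ and $gg^\sharp=g^\sharp$. We take
\[
\lambda=\ell g^\sharp=(V_\ell,\ U_\ell Z)\in S .
\]

We claim that $t\ell\in\{b_1,\dots,b_n\}$ for every $t\in B$.
The pair $b=t\ell$ is in $\Sat(E)$ and satisfies $bg=b$.
Since $\lambda t\in P$, equation~(\ref{eq:ell}) gives
\begin{equation}\label{eq:adm}
g^\sharp b=g\,g^\sharp\,t\,\ell=t_0\,(\lambda t)\,\ell=t_0\ell=g .
\end{equation}
If $b$ were not in the sequence, it could thus be appended to it. This proves the
claim.

Now take a word as in the statement and cut it into its intervals of length $\omega$.
The first interval has product $\ell$.
Every other one has product $t\ell$ for some $t\in B$, hence equal to some $b_i$.
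By Lem.~\ref{lem:eval}, it remains to evaluate by $\lambda$ the words which consist
of $\ell$ followed by an arbitrary ordinal sequence of such $b_i$.

For these $b_i$, equation~(\ref{eq:adm}) and $b_ig=b_i$ give $V_gV_{b_i}=V_g$ and
$V_{b_i}V_g=V_{b_i}$. We also have $V_\ell=V_\ell V_g$.
By Lem.~\ref{lem:alg}.(\ref{alg:band}), applied to subsets of $M$, the product of the
first components is $V_\ell=V_\lambda$.

Let $m\in U_\lambda$. Fix $s\in U_\ell$ and $z\in Z$ with $m=sz$, and fix
$u_i\in U_{b_i}$ with $zu_iz=z$.
At the first position choose $sz$, which is in $U_\ell U_g=U_\ell$.
At every later position carrying $b_i$ choose $u_iz$, which is in
$U_{b_i}U_g=U_{b_i}$. This choice is definable, and its product is $sz=m$ by
Lem.~\ref{lem:alg}.(\ref{alg:band}).
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:eval}]
If $P$ is empty, we are done by Lem.~\ref{lem:D}.
Otherwise take $\lambda$ and $B$ from Lem.~\ref{lem:P}.
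Call a position of an $S$-word \emph{critical} if it is non-limit and carries a letter
in $D$, or if it is a limit and carries a letter outside $B$.

First consider an $S$-word in which no position is critical, except possibly the last
one. If it is finite, say $y_1\cdots y_r$, we evaluate it by its product.
Otherwise it consists of a word as in Lem.~\ref{lem:P}, followed by a letter $t$ at a
limit position and by letters $y_1,\dots,y_r\in S$ with $r\ge0$.
We then evaluate it by $\lambda\,t\,y_1\cdots y_r$. In both cases the value is in $S$.
Moreover, \emph{if the last position is critical, then the value is in $D$}.
Indeed, either $r\ge1$ and $y_r\in D$, and we use $SD\subseteq D$, or $r=0$ and
$t\notin B$, so that $\lambda t\in D$.

Now take any $S$-word. Cut it just after each critical position and just before each
limit of critical positions. Every piece except possibly the last one ends at a
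critical position, and no piece has a critical position before its end.
A piece which starts at a non-limit position is of the kind just treated.
A piece which starts at a limit position is one letter followed by an empty word or a
word of that kind, so it receives a value in $Q$.

The non-limit positions of the word of values correspond to the pieces of the first
kind. They all carry letters in $D$, except possibly the last position, whose letter
is then in $S$. So the word of values is a $D$-word, or a $D$-word followed by one
letter of $S$, or a single letter of $S$.
By Lem.~\ref{lem:D}, it can be evaluated in $S$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Thm.~\ref{thm:main}.(\ref{main:unif}), ``if'']
Apply Prop.~\ref{prop:eval} with $E=E_k$ and $S=\Sat(E_k)$.
A non-empty word over $E_k$ is an $S$-word if it has a last position.
Otherwise it becomes one when the letter $1$ is appended, and one additional position
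can be simulated in $\MSO$.
Hence all non-empty words over $E_k$ have an evaluation in $\Sat(E_k)$.

Write an input of length $\omega^\omega\gamma+\delta$ as $ww'$, where $w'$ has length
$\delta$. This decomposition is definable, as $w'$ consists of the positions from which
the remaining length is at most $\delta$.
Cut $w$ into intervals of length $\omega^k$ and evaluate the word of their exact pairs.
We definably obtain $x\in\Sat(E_k)$ with $V_x=V(w)$.
For $m\in U_x$, the evaluation selects a possible outcome for each interval, with
product $m$. By Thm.~\ref{thm:short}.(\ref{short:unif}), we can then define on each
interval an output with the selected outcome. So every outcome in $U_x$ can be
definably obtained on $w$.

Let $y$ be the exact pair of $w'$. By Thm.~\ref{thm:short}.(\ref{short:unif}) again,
every outcome in $U_y$ can be definably obtained on $w'$.
If $ww'$ has a correct output, then $V_{xy}$ meets $F$.
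Since $xy$ is not bad, there are $m\in U_x$ and $m'\in U_y$ with $mm'\in F$.
Fix such elements for each of the finitely many $(x,y)$, and produce the corresponding
outputs. This defines a finite-state uniformizer.
With $k=0$ and $w'$ empty, the same construction works on all non-empty words.
\end{proof}

\section{Synchronous Realizers}\label{sec:sync}

We turn to Thm.~\ref{thm:main}.(\ref{main:sync}). Fix $k$, and say that $A$ is
\emph{derivable} if $\GG_k\vdash A$.
A \emph{strategy} $\sigma$ assigns an output letter to each input word with a last
position. It induces a synchronous function on words of all lengths.
A \emph{play} of $\sigma$ is an input whose length is a multiple of $\omega^k$,
possibly zero, together with the output of $\sigma$ on it.
The multiples of $\omega^k$ up to the length of a play are its \emph{boundaries}, and
the outcome \emph{at} a boundary is the outcome of the part before it.
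A strategy is \emph{definable} if the function it induces on such inputs is definable.

\subsection{Safety Games of Unbounded Length}

\begin{lem}[Soundness]\label{lem:syncsound}
If $A$ is derivable, then every strategy has a play with outcome in $A$.
\end{lem}

\begin{proof}
We use induction on derivations. For (S1), take the empty play, or a play of length
$\omega^k$ given by the definition of $\GG_k$.
For (S2), take a play with outcome $m\in A'$, and apply the induction hypothesis for
$m^{-1}A$ to the strategy which remains after that play.
For (S3), let $m\in X$. By the premises, any play with outcome $y$ and $my\in X$ can be
extended by a segment with outcome $x$ such that either $myx\in A$, or $x\in J$ and
$myx\in X$. Start from the empty play, and stop if the first case occurs.
If it never does, the union of the $\omega$ plays has its outcome in $m^{-1}A$ by the
side condition.
\end{proof}

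\begin{prop}[Completeness]\label{prop:synccomp}
If $A$ is not derivable, then there is a definable strategy which has no play with
outcome in $A$.
\end{prop}

\begin{proof}
Choose two-sided ideals
$M\setminus\{1\}=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_n=\emptyset$
such that each $I_j\setminus I_{j+1}$ is a $\JJ$-class.
We prove the following by induction on $j$, the case $j=n$ being the proposition.
\begin{quote}
$(C_j)$ For each non-derivable $A$, some definable strategy keeps the outcome outside
$A$ at all boundaries, up to and including the first one (if any) at which the outcome
is in $I_j$.
\end{quote}
For $(C_0)$, rule (S1) shows that $1\notin A$ and $M\setminus A\in\GG_k$.
The outcome at $\omega^k$ is always in $I_0$, so
Thm.~\ref{thm:short}.(\ref{short:sync}) gives the strategy.

Assume $(C_j)$, let $J=I_j\setminus I_{j+1}$, and let $A$ be non-derivable. Put
\[
A^*=\{m : m^{-1}A\text{ is derivable}\}\qquad\text{and}\qquad W=M\setminus A^* .
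\]
Then $1\in W$, and $A\subseteq A^*$ by (S1). Moreover,
\begin{equation}\label{eq:W}
m^{-1}A^*\text{ is not derivable, for all }m\in W .
\end{equation}
Otherwise (S2) would derive $m^{-1}A$, since $x^{-1}(m^{-1}A)=(mx)^{-1}A$ is derivable
for every $x\in m^{-1}A^*$. We shall keep the outcome in $W$.

\smallskip\noindent\emph{Local objectives.}
Call an $\RR$-class $R\subseteq J$ \emph{dangerous} if it contains an idempotent whose
$\omega$-power is in $A^*$. We need the following observation.
\begin{quote}
$(\ast)$ Let $R\subseteq J$ be an $\RR$-class and let $m\in R$.
Suppose that $x_i\in J$ and $mx_0\cdots x_i\in R$ for all $i<\omega$.
Then $m\prod_ix_i\in A^*$ if and only if $R$ is dangerous.
\end{quote}
Indeed, by Ramsey's Theorem the product is $m'e^\omega$, where $m'\in R$, the
idempotent $e$ is a product of some of the $x_i$, and $m'e=m'$. Thus $e\in J$.
By Lem.~\ref{lem:alg}.(\ref{alg:lim}) and (\ref{alg:R}), the class $R$ contains
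idempotents, and the product is their common $\omega$-power.

For a dangerous $R$, define a decreasing sequence of sets by
\[
X_0=R\cap W,\qquad
X_{i+1}=\{m\in X_i : m^{-1}A^*\cup(J\cap m^{-1}X_i)\text{ is derivable}\}.
\]
It stabilizes at some set $X$. By $(\ast)$, rule (S3) applies to $X$, $J$ and $A^*$.
So $m^{-1}A^*$ is derivable for all $m\in X$, and $X$ is empty by~(\ref{eq:W}).
For $m\in X_i\setminus X_{i+1}$, say that $m$ has \emph{rank} $i$ and put
\[
O_m=m^{-1}A^*\cup(J\cap m^{-1}X_i).
\]
For all other $m\in W$, put $O_m=m^{-1}A^*$.
No $O_m$ is derivable. Let $\sigma_m$ be the strategy given by $(C_j)$ for $O_m$.

\smallskip\noindent\emph{The strategy.}
We divide each play into \emph{phases}.
A phase which starts at a boundary with outcome $m$ follows $\sigma_m$ on the remaining
input, or outputs a fixed letter if $m\notin W$.
It ends at the first boundary where its own outcome is in $I_j$.
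A phase starts at $0$, at the end of each phase, and at each limit of starting points.
Given the input, the set of starting points and the output are the unique solution of
this recursion, which is expressible in $\MSO$. The strategy is therefore definable.

\smallskip\noindent\emph{Correctness.}
Consider a boundary $\beta>0$ such that the outcomes at all earlier boundaries are in
$W\setminus I_{j+1}$. By transfinite induction, it suffices to show that the outcome at
$\beta$ is in $W$. If $\beta$ is inside a phase or at its end, this follows from
$m^{-1}A^*\subseteq O_m$.

Otherwise $\beta$ is a limit of starting points.
The outcomes at the non-zero starting points before $\beta$ lie in
$I_j\setminus I_{j+1}=J$. They decrease for $\le_\RR$, so they lie in one $\RR$-class
$R$. The outcome of the segment between two of these points is in $I_j$ and is a factor
of an element of $J$, so it is in $J$ too.
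Suppose that $R$ were dangerous, and consider a phase before $\beta$ which starts at
$m\in R$ of rank $i$. Its own outcome $x$ is in $J\setminus O_m$.
Hence $mx\in X_0\setminus X_i$, so that $mx$ has a smaller rank.
This is impossible, since there are infinitely many consecutive such phases.
So $R$ is not dangerous. Applying $(\ast)$ to an $\omega$-sequence of starting points
cofinal in $\beta$, we see that the outcome at $\beta$ is in $W$.
\end{proof}

\subsection{From Safety Games to Long Ordinals}

\begin{proof}[Proof of Thm.~\ref{thm:main}.(\ref{main:sync})]
Suppose that $\GG_k\vdash A_\delta$ is not derivable.
On the first $\omega^\omega\gamma$ positions, follow the strategy of
Prop.~\ref{prop:synccomp}. The resulting outcome $m$ is not $1$ and is not in
$A_\delta$, so $m\in F_\delta$.
On the last $\delta$ positions, use a finite-state synchronous function with all
outcomes in $m^{-1}F$, as given by Thm.~\ref{thm:short}.(\ref{short:sync}).
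The two parts of $\alpha$ are definable, so this is a finite-state synchronous realizer.

Conversely, let $f$ be a finite-state synchronous realizer on $\alpha$, given by $\eta$
and $\out$. Fix $a\in\Sigma$.
For $\beta<\omega^\omega\gamma$, the positions after $\beta$ have order type
$\omega^\omega\gamma'+\delta$ for some $\gamma'\ge1$, and
$q=\eta(a^{\omega^\omega\gamma'+\delta})$ does not depend on $\gamma'$.
Since $f$ is synchronous, we may replace all input letters after $\beta$ by $a$. Hence
\[
f(w)(\beta)=\out\big(\eta(w_{<\beta}),\,w(\beta),\,q\big)
\qquad\text{for all }w\in\Sigma^\alpha\text{ and }\beta<\omega^\omega\gamma .
\]
The right-hand side defines a strategy $\sigma$ on words of all lengths.
Every outcome of $\sigma$ on an input of length $\omega^\omega\gamma$ is in $F_\delta$,
as witnessed by the behavior of $f$ on the last $\delta$ positions.
This property of the ordinal $\omega^\omega\gamma$ is expressed by an $\MSO$-sentence.
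By Cor.~\ref{cor:transfer}, there is $k$ such that it holds for all non-zero multiples
of $\omega^k$. For this $k$, no play of $\sigma$ has its outcome in $A_\delta$.
By Lem.~\ref{lem:syncsound}, $\GG_k\vdash A_\delta$ is not derivable.
\end{proof}

\section{Conclusion}

We have shown that Church's synthesis problem and the uniformization problem for $\MSO$
are decidable on every countable ordinal.
From $\omega^\omega$ on, a solvable specification need not have a finite-state solution.
Theorem~\ref{thm:main} shows that every such failure is accounted for by finitely many
finite derivations. For uniformization, the only rule which loses outcomes is $(\sharp)$.

\subsection*{Further Works}
First, it would be interesting to have a transfinite version of the intuitionistic system
of~\cite{PR19}. Section~\ref{sec:sync} suggests which constructions its realizers need:
Mealy machines, together with recursion along definable stopping times.

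Second, our proofs use both countability and well-foundedness.
On $\omega_1$, limits cannot all be analysed by Ramsey's Theorem.
On countable orders such as $\mathbb Z$ or $\mathbb Q$, automorphisms give further
obstructions to uniformization, and new rules would be needed.

Finally, uniformization also fails on the infinite binary tree~\cite{GS83}.
Our results do not settle the corresponding decision problem.

\appendix

\section{Computations in Ordinal Monoids (Lem.~\ref{lem:alg})}\label{sec:app}

\begin{proof}[Proof of Lem.~\ref{lem:alg}]
(\ref{alg:R}) If $e$ and $e'$ are $\RR$-equivalent idempotents, then $ee'=e'$ and
$e'e=e$. Hence $e^\omega=(e'e)^\omega=e'(ee')^\omega=(e')^\omega$.

(\ref{alg:pow}) Let $x_k=x^{\omega^k}$. Then $x_{k+1}=x_k^\omega=x_kx_{k+1}$, so from
some index on the $x_k$ are $\RR$-equivalent. For such $k$, write $x_k=x_{k+1}y$.
Then $x_kx_k=x_kx_{k+1}y=x_k$. So $x_k$ and $x_{k+1}$ are $\RR$-equivalent idempotents,
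and (\ref{alg:R}) gives $x_{k+1}^\omega=x_k^\omega=x_{k+1}$.

(\ref{alg:H}) Let $y=ece$ and write $e=yy'$. Then $y\cdot ey'e=e$, so $y$ is a unit of the
finite monoid $eMe$. Thus $y^n=e$ for some $n\ge1$, and $y^\omega=e^\omega=e$.
It follows that $y=ye=yy^\omega=y^\omega=e$.

(\ref{alg:band}) Let $K=\{u : zu=z\text{ and }uz=u\}$. We show by induction on
$\beta\ge1$ that products of length $\beta$ of elements of $K$ are in $K$.
Clearly $K$ is closed under binary products, which settles the successor case.
If $\beta$ is a limit, cut it into $\omega$ non-empty shorter intervals, with products
$p_0,p_1,\ldots\in K$. Then
\[
p_0\,p_1\,p_2\cdots=(p_0z)(p_1z)(p_2z)\cdots=p_0\,(zp_1)(zp_2)\cdots=p_0z^\omega=p_0 .
\]

(\ref{alg:lim}) Since $m=me\le_\LL e$ and the two elements are $\JJ$-equivalent, we have
$e=ym$ for some $y$. Let $e'=my$. Then $e'e'=mey=e'$ and $e'm=me=m$, so $e'$ is an
idempotent $\RR$-equivalent to $m$. Finally
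$me^\omega=m(ym)^\omega=(my)^\omega=(e')^\omega$.
\end{proof}

\end{document}
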